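\documentclass[a4paper,11pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cA{{\mathcal A}}
\newcommand\GH{{\mathrm{GH}}}
\newcommand\BH{{\mathrm{BH}}}
\newcommand\SU{{\mathrm{SU}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Asymptotic existence of generalized Hadamard matrices]{Asymptotic existence of generalized Hadamard matrices and Butson Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
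In this paper, we solve the asymptotic existence problem for generalized Hadamard matrices over elementary abelian groups. Let $q$ be a power of a prime $p$, and let $m$ be a positive integer prime to $p$. We show that a generalized Hadamard matrix of order $p^tm$ over $(\F_q,+)$ exists for all large $t$ if and only if $p=2$, or $m$ is even, or every prime dividing the square-free part of $m$ has odd order modulo $p$. Thus the determinant obstruction of de Launey (1984) is asymptotically the only one. The theorem of Seberry (1976) is the case $q=2$, and the theorem of de Launey and Dawson (1994) covers odd $q$ when $m$ is the order of a real Hadamard matrix. As a consequence, we obtain the same criterion for Butson Hadamard matrices of order $p^tm$ over the $p^b$th or $2p^b$th roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. A {\it generalized Hadamard matrix} $\GH(n,\F_q)$ is an $n\times n$ matrix over $\F_q$ in which the difference of any two distinct rows contains every element of $\F_q$ equally often. A {\it Butson Hadamard matrix} $\BH(n,h)$ is an $n\times n$ matrix $H$ of complex $h$th roots of unity with $HH^\ast=nI_n$. A $\GH(n,\F_p)$ is the same thing as a $\BH(n,p)$, and for $p=2$ it is an ordinary Hadamard matrix. Deciding which orders $n$ occur is an old problem that includes the Hadamard conjecture; see \cite{dL86} for a survey, and \cite{EKLO} for the present state of the real case. For $q=2$, Seberry~\cite{Se} solved the problem asymptotically: for every odd $m$, Hadamard matrices of order $2^tm$ exist for all large $t$. In this paper, we consider the same question for every $q$. For which $m$ prime to $p$ is there a $\GH(p^tm,\F_q)$ for all large $t$?

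We first recall the main known constructions.
\begin{proposition}\label{prop:known}
A $\GH(n,\F_q)$ exists if
\begin{itemize}
\item[(i)] {\em (\cite{Dr})} $n$ is a power of $p$ with $n\ge q$; or
\item[(ii)] {\em (\cite{Bu,Ju})} $q$ is odd and $n=2q$; or
\item[(iii)] {\em (\cite{dLD})} $n=mq$, where $m$ is the order of a real Hadamard matrix and $q$ is odd and sufficiently large in terms of $m$.
\end{itemize}
\end{proposition}
Further orders come from homomorphic images, from Kronecker products, and from a recursion which multiplies the order $n$ by $n-1$ when $n-1$ is a prime power (see \cite{dL86}). In particular, (iii) answers our question when $p$ is odd and $m$ is a Hadamard order. The only odd orders known to us, other than powers of $p$, come from isolated examples such as $\BH(21,3)$ (see \cite{LOS}). Recently, Ong and Schmidt~\cite{OS} used Gauss sums to construct Butson Hadamard matrices of square order, with $h$ a multiple of $6$.

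In the other direction, the determinant excludes many odd orders.
\begin{proposition}\label{prop:nec}{\em (\cite{dL84}; see also \cite{Wi})}
Let $p$ and $n$ be odd, and let $h=p^b$ or $2p^b$ with $b\ge1$. If a $\GH(n,\F_q)$ or a $\BH(n,h)$ exists, then every prime $r\ne p$ dividing the square-free part of $n$ has odd order modulo $p$.
\end{proposition}

We prove that asymptotically there is no other obstruction.
\begin{theorem}\label{thm:main}
Let $q$ be a power of a prime $p$, and let $m$ be a positive integer prime to $p$. A $\GH(p^tm,\F_q)$ exists for all sufficiently large $t$ if one of the following holds:
\begin{itemize}
\item[(a)] $p=2$;
\item[(b)] $m$ is even;
\item[(c)] every prime dividing the square-free part of $m$ has odd order modulo $p$.
\end{itemize}
If none of these holds, then there is no $\GH(p^tm,\F_q)$ for any $t$.
\end{theorem}

Unlike Proposition~\ref{prop:known}~(iii), Theorem~\ref{thm:main} needs no real Hadamard matrix of order $m$. It covers all $m\equiv2\pmod 4$, all odd $m$ that are not excluded, and all even $q$. The threshold for $t$ given by our proof is very large, and we do not estimate it.

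One step of the proof resembles the work of Momihara and Xiang~\cite{MX} on skew Hadamard difference families. They lift a family of blocks to an extension field. The character values of the new blocks are then given by those of the old ones, up to a factor made from a quadratic Gauss sum and a shift of the block index \cite[Proposition~3.1 and Remark~3.2]{MX}. The shift involves an unknown root of unity, which never has to be found because the whole family is lifted at once. We lift families of matrices and allow a different unknown shift at every position. The counterpart of their relation is Proposition~\ref{prop:lift}. They derive theirs from the Davenport--Hasse formulas, whereas ours needs only orthogonality of characters and a reduction of degrees. That reduction was suggested by gate teleportation in quantum computing~\cite{GC}. The passage from signed to nonnegative solutions in Lemma~\ref{lem:average} is a standard device of design theory~\cite{GJ}.

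Theorem~\ref{thm:main} and Proposition~\ref{prop:nec} give the following two corollaries.
\begin{corollary}
Let $p$ be an odd prime, let $h=p^b$ or $2p^b$ with $b\ge 1$, and let $m$ be prime to $p$. Then a $\BH(p^tm,h)$ exists for all large $t$ if and only if {\em (b)} or {\em (c)} holds.
\end{corollary}
\begin{corollary}
Let $q$ be a power of $2$ and let $m$ be odd. Then a $\GH(2^tm,\F_q)$ exists for all large $t$.
\end{corollary}

\section{Gauss sums and matrices of prescribed weight}

Let $\zeta_k$ denote a primitive complex $k$th root of unity, and put $K=\Q(\zeta_p)$ and $\cO=\Z[\zeta_p,1/p]$. For a matrix $X$ over a commutative ring with an involution, $X^\ast$ denotes the conjugate transpose. A square matrix $X$ has {\it weight} $w$ if $XX^\ast=wI$. In this section, we construct matrices over $\cO$ whose weight equals their order. Their entries need not be roots of unity.

We begin with the short proof of the necessary condition.

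\begin{proof}[Proof of Proposition~\ref{prop:nec}]
A nontrivial additive character turns a $\GH(n,\F_q)$ into a $\BH(n,p)$. Hence in both cases a determinant gives $\delta\in\Z[\zeta_{p^b}]$ with $\delta\overline\delta=n^n$. Suppose that a prime $r\neq p$ has even order modulo $p$. Then $-1$ is a power of $r$ modulo $p^b$. The prime ideals above $r$ are therefore fixed by complex conjugation, and they are unramified. So $r$ divides $n^n$ to an even power. As $n$ is odd, the same is true of $n$.
\end{proof}

We will use the following facts about Gauss sums $G(\chi)$ of finite fields.
\begin{lemma}\label{lem:gauss}{\em (\cite[Chapters~1 and 2]{BEW})}
Let $p$ be odd.
\begin{enumerate}
\item[1.] The quadratic Gauss sum $\tau=\sum_{x\in\F_p}\zeta_p^{x^2}$ satisfies $\tau\overline\tau=p$.
\item[2.] If $\chi$ is a multiplicative character of order $p$ of $\F_{r^e}$, then the Jacobi sum $\alpha=G(\chi)^2/G(\chi^2)$ lies in $\Z[\zeta_p]$ and satisfies $\alpha\overline\alpha=r^e$.
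\end{enumerate}
\end{lemma}

For a prime $\ell\ne p$, put $K_\ell=K\otimes\Q_\ell$ and $\cO_\ell=\Z[\zeta_p]\otimes\Z_\ell$. We write $\SU_k(A)$ for the group of $k\times k$ matrices over $A$ of weight $1$ and determinant $1$. The next result is a case of the {\it strong approximation theorem}.
\begin{theorem}\label{thm:SA}{\em (\cite[Theorem~7.12]{PR})}
Let $p$ be odd and $k\ge3$. For every prime $\ell\neq p$, let $U_\ell$ be a nonempty open subset of $\SU_k(K_\ell)$, with $U_\ell=\SU_k(\cO_\ell)$ for all but finitely many $\ell$. Then some element of $\SU_k(K)$ lies in every $U_\ell$.
\end{theorem}
The general theorem applies here because $\SU_k$ is a simply connected almost simple group over the maximal real subfield $K^+$ of $K$, and it is noncompact at the prime above $p$. Indeed, a Hermitian form in at least three variables over a $p$-adic field is isotropic.

\begin{lemma}\label{lem:local}
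Let $p$ be odd and $k\ge 3$, and let $Y_0$ be a matrix over $K$ of order $k$ and weight $m$. Suppose that for every prime $\ell\ne p$ there is a matrix $Y_\ell$ over $\cO_\ell$ of order $k$ and weight $m$ with $\det Y_\ell=\det Y_0$. Then there is a matrix over $\cO$ of order $k$ and weight $m$.
\end{lemma}
\begin{proof}
Let $U_\ell$ be the set of $S\in\SU_k(K_\ell)$ such that $SY_0$ has entries in $\cO_\ell$. This set is open and contains $Y_\ell Y_0^{-1}$. It equals $\SU_k(\cO_\ell)$ whenever $Y_0$ and $Y_0^{-1}$ are integral at $\ell$. If $S$ is given by Theorem~\ref{thm:SA}, then $SY_0$ is the required matrix.
\end{proof}

\begin{proposition}\label{prop:small}
Let $p$ be odd and let $m$ be prime to $p$. There is a matrix over $\cO$ of weight $m$ and order $6$. If condition {\em (c)} holds, there is also one of every sufficiently large odd order.
\end{proposition}
\begin{proof}
The form $x\overline x+y\overline y$ on $K^2$ is a totally positive definite quadratic form in four variables over $K^+$. By the Hasse--Minkowski theorem, $m=x\overline x+y\overline y$ for some $x,y\in K$. Let $Y_0$ be the direct sum of three copies of
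\[
\begin{pmatrix}x&y\\-\overline y&\overline x\end{pmatrix}.
\]
It has weight $m$ and determinant $m^3$. For $\ell\neq p$, the extension $K/K^+$ is unramified above $\ell$, so every unit of $\Z_\ell$ has the form $z\overline z$ with $z\in\cO_\ell$. One of $m$ and $m-1$ is a unit of $\Z_\ell$. Hence $m=x\overline x+y\overline y$ is also solvable in $\cO_\ell$, and the same recipe gives $Y_\ell$. The first assertion now follows from Lemma~\ref{lem:local}.

Weights multiply under matrix multiplication, and $sI$ has weight $s^2$ for an integer $s$. For the second assertion we may therefore assume that $m=r$ is a prime of odd order $e$ modulo $p$. Take $\alpha$ as in Lemma~\ref{lem:gauss} and put $\beta=\alpha/r^{(e-1)/2}$, so that $\beta\overline\beta=r$. Let $k\ge\max(3,e)$ be odd. Let $Y_0$ be the diagonal matrix with $(k+1)/2$ entries $\beta$ and $(k-1)/2$ entries $\overline\beta$. Then $Y_0$ has weight $r$, and
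\[
\delta:=\det Y_0=\alpha r^{(k-e)/2}\in\Z[\zeta_p],\qquad \delta\overline\delta=r^k.
\]
For $\ell\ne r$ we take $Y_\ell=Y_0$.

Since $e$ is odd, complex conjugation fixes no prime ideal above $r$. Thus $\cO_r$ is a product of rings $A\times A$, where $A$ is a discrete valuation ring with uniformizer $r$ and conjugation interchanges the two factors. In such a ring $\delta=(\delta_1,r^k/\delta_1)$, where $\delta_1$ has valuation between $0$ and $k$. Choose a diagonal matrix $D$ over $A$ with determinant $\delta_1$ whose diagonal entries have valuation $0$ or $1$. Then $(D,rD^{-1})$ is a matrix over $A\times A$ of weight $r$ and determinant $\delta$. These matrices together form $Y_r$, and Lemma~\ref{lem:local} applies.
\end{proof}

We now come to the main result of this section.
\begin{theorem}\label{thm:seed}
Suppose that {\em (a)}, {\em (b)} or {\em (c)} holds. For every sufficiently large $a$, there is a matrix $X$ over $\cO$ of order and weight $n=p^am$ which has an entry equal to $1$ and is a direct sum of at least three square matrices.
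\end{theorem}
\begin{proof}
By the four-square theorem and the Williamson array, for every $w\ge0$ there is an integer matrix $Q_w$ of order $4$ with $Q_wQ_w^\top=Q_w^\top Q_w=wI_4$. Then
\[
O=\begin{pmatrix}I_4&Q_{n-1}\\-Q_{n-1}^\top&I_4\end{pmatrix}
\]
has order $8$ and weight $n$, and it has an entry $1$. If $4\mid n$, we take $X=O\oplus Q_n\oplus\cdots\oplus Q_n$.

Otherwise, since $a$ is large, $p$ is odd, and either $m\equiv2\pmod4$ or $m$ is odd and satisfies (c). By Proposition~\ref{prop:small}, there is a matrix $Y$ over $\cO$ of weight $m$ whose order is congruent to $n$ modulo $4$ and is bounded independently of $a$. We take $X=\tau^aY\oplus O\oplus Q_n\oplus\cdots\oplus Q_n$.
\end{proof}

\section{Generalized Hadamard matrices over finite fields}

Let $C$ be a multiplicatively written copy of $(\F_q,+)$, with isomorphism $\psi:\F_q\to C$. Put
\[
R=\Z[1/p][C]\Big/\Big(\sum_{c\in C}c\Big),
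\]
with the involution given by $\overline c=c^{-1}$. We regard $C$ as a subgroup of the units of $R$. Since $|C|$ is invertible in $\Z[1/p]$, the nontrivial characters of $C$, taken up to Galois conjugacy, identify $R$ with a product of copies of $\cO$. The diagonal embedding $\cO\to R$ respects the involutions, so we may view the matrices of Section~2 as matrices over $R$.

Call a square matrix over $R$ {\it admissible} if its weight equals its order. A sum of elements of $C$ vanishes in $R$ exactly when all elements occur equally often. Hence an admissible matrix with entries in $C$ is the same thing as a generalized Hadamard matrix over $\F_q$. Fix $n$, and let $M$ be the $R$-module of $n\times n$ matrices over $R$.

Let $F=\F_{q^2}$. For $x,y\in F$, put $N(x)=x^{q+1}$ and $\langle x,y\rangle=xy^q+x^qy$. The form $\langle\,,\rangle$ is symmetric, $\F_q$-bilinear and nondegenerate, and $N(x+y)=N(x)+N(y)+\langle x,y\rangle$. The quadratic Gauss sum of $N$ is
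\[
g:=\sum_{x\in F}\psi(N(x))=1+(q+1)\sum_{z\in\F_q^\ast}\psi(z)=-q.
\]
The {\it transform} of a function $u:F\to M$ is
\[
\widehat u(z)=g^{-1}\sum_{t\in F}\psi(\langle z,t\rangle)\,u(t).
\]
It has the following properties, where $x\in M$:
\begin{itemize}
\item[(T1)] $\widehat{\widehat u}(t)=u(-t)$, so the inverse transform is the third power of the transform;
\item[(T2)] if $u(t)=x$ for all $t$, then $\widehat u(0)=gx$ and $\widehat u(z)=0$ for $z\neq0$;
\item[(T3)] if $u(t)=\psi(N(t))x$, then $\widehat u(z)=\psi(-N(z))x$.
\end{itemize}
The first two follow from orthogonality and $g^2=|F|$. The third follows by completing the square.

\subsection{Lifting families of admissible matrices}
We consider families whose members, read at any one position, run through a shift of a fixed function.

\begin{definition}\label{def:real}{\em
Let $V=F^k$. A function $\Theta:V\to M$ is {\it realizable} if there are a set $\Omega$, whose size is a power of $q$, and admissible matrices $H_s$, $s\in V$, of order $n|\Omega|$, whose $n\times n$ blocks have the form
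\begin{equation}\label{eq:real}
H_s(i,j)=\psi(d_{ij}(s))\,\Theta(s+a_{ij}),\qquad i,j\in\Omega.
\end{equation}
Here the $a_{ij}\in V$ do not depend on $s$, and the $d_{ij}:V\to\F_q$ are arbitrary functions.}
\end{definition}

The following statements are immediate from the definition.
\begin{itemize}
\item[(R1)] If all values of $\Theta$ are admissible, then $\Theta$ is realizable, with $|\Omega|=1$.
\item[(R2)] If $\Theta$ is realizable and all its values have entries in $C$, then $H_0$ is a $\GH(n|\Omega|,\F_q)$.
\item[(R3)] Realizability is preserved by multiplying $\Theta$ by any function $V\to C$, by reordering the variables, and by adding or deleting a variable on which $\Theta$ does not depend.
\end{itemize}

\begin{lemma}\label{lem:degree}
If $\Theta$ is realizable, then there is a family \eqref{eq:real} in which every $d_{ij}$ is an affine function over $\F_q$.
\end{lemma}
\begin{proof}
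Each $d_{ij}$ is a polynomial in the $\F_q$-coordinates $s_1,\ldots,s_{2k}$ of $s$. Suppose that all these polynomials have degree at most $e$, where $e\ge2$. It suffices to find a family in which they have degree at most $e-1$. Write
\[
d_{ij}(s)=d_{ij}(0)+\sum_{l=1}^{2k}s_l\,d_{ijl}(s),\qquad \deg d_{ijl}\le e-1.
\]
Let $U=\F_q^{\Omega\times\{1,\ldots,2k\}}$, with the usual dot product. Let $v_i(s)\in U$ have $(i',l)$-coordinate $s_l$ if $i'=i$, and $0$ otherwise. Let $w_j(s)\in U$ have $(i',l)$-coordinate $-d_{i'jl}(s)$. Then $v_i(s)\cdot w_j(s)=d_{ij}(0)-d_{ij}(s)$. Define $H_s'$, with blocks indexed by $\Omega\times U$, by
\[
H'_s\big((i,x),(j,y)\big)=\psi\big((x+v_i(s))\cdot(y+w_j(s))\big)\,H_s(i,j).
\]
This is the Kronecker product of $H_s$ with the admissible matrix $(\psi(x\cdot y))_{x,y\in U}$, with its rows and columns permuted. So $H'_s$ is admissible. Its blocks have the form \eqref{eq:real}, with $d_{ij}(s)$ replaced by
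\[
d_{ij}(0)+x\cdot y+x\cdot w_j(s)+y\cdot v_i(s),
\]
which has degree at most $e-1$ in $s$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\Theta:V\times F\to M$ be realizable. Then its transform $\widehat\Theta$ in the last variable is realizable.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:degree}, there are admissible matrices $H_{s,t}$ with
\[
H_{s,t}(i,j)=\psi\big(d_{ij}(s)+\langle b_{ij},t\rangle\big)\,\Theta(s+a_{ij},t+c_{ij}),
\]
where $a_{ij}\in V$ and $b_{ij},c_{ij}\in F$. Write $n'=n|\Omega|$ for their order. For $(s,z)\in V\times F$, let $H'_{s,z}$ be the $F\times F$ array whose $(x,y)$ entry is the matrix
\[
g^{-1}\sum_{t\in F}\psi(\langle z+x-y,t\rangle)\,H_{s,t}.
\]
By orthogonality in $y$ and $g^2=q^2$, the $(x,x')$ entry of the array $H'_{s,z}(H'_{s,z})^\ast$ is
\[
\sum_{t\in F}\psi(\langle x-x',t\rangle)\,H_{s,t}H_{s,t}^\ast=
\begin{cases}q^2n'I,&\text{if }x=x',\\0,&\text{otherwise}.\end{cases}
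\]
So $H'_{s,z}$ is admissible. With $z'=z+x-y+b_{ij}$, its $n\times n$ block at position $((i,x),(j,y))$ is
\[
\psi\big(d_{ij}(s)-\langle z',c_{ij}\rangle\big)\,\widehat\Theta(s+a_{ij},z').
\]
This has the form \eqref{eq:real}, because the shift $(a_{ij},x-y+b_{ij})$ does not depend on $(s,z)$.
\end{proof}

\begin{corollary}\label{cor:perm}
If $\Theta:V\to M$ is realizable and $\pi$ is a permutation of $V$, then $\Theta\circ\pi$ is realizable.
\end{corollary}
\begin{proof}
First, let $\Phi:V\times F\to M$ be realizable and let $h:V\to F$ be any function. The transform in $t$ of $\Phi(s,t+h(s))$ is $\psi(-\langle z,h(s)\rangle)\widehat\Phi(s,z)$. Hence $\Phi(s,t+h(s))$ is realizable, by Proposition~\ref{prop:lift}, (R3) and (T1). By repeating this, we may add to any group of variables an arbitrary function of the other variables.

Now add to $\Theta(s)$ a variable $t\in V$ on which it does not depend, and transform in all coordinates of $t$. By (T2), we obtain $g^k\Theta(s)1_0(t)$, where $1_0$ is the indicator function of $\{0\}$. Replacing $t$ by $t-\pi^{-1}(s)$ gives $g^k\Theta(\pi(t))1_0(s-\pi(t))$. Replacing $s$ by $s+\pi(t)$ then gives $g^k\Theta(\pi(t))1_0(s)$. Finally, transforming in all coordinates of $s$ gives $\Theta(\pi(t))$, and we delete the variable $s$.
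\end{proof}

\subsection{Distributions of values}
For $x\in M$, let $[x]$ denote its $C$-orbit. Let $\cP$ be the set of finite formal sums of these orbits with nonnegative coefficients in $\Z[1/p]$. The {\it mass} of an element of $\cP$ is the sum of its coefficients. The {\it distribution} of a function $\Theta:V\to M$ is $|V|^{-1}\sum_s[\Theta(s)]$. Every element of $\cP$ of mass $1$ is the distribution of some function.

Two functions with the same distribution differ only by unused variables, a permutation of the domain, and a factor with values in $C$. By (R3) and Corollary~\ref{cor:perm}, either both or neither is realizable. We may therefore speak of realizable distributions.

An {\it exchange} is a step of the form
\begin{equation}\label{eq:exch}
\kappa+\lambda\sum_{t\in F}[u(t)]\ \longrightarrow\ \kappa+\lambda\sum_{z\in F}[\widehat u(z)],
\end{equation}
where $\kappa\in\cP$, $0\le\lambda\in\Z[1/p]$ and $u:F\to M$. We write $\mu\sim\nu$ if a finite sequence of exchanges leads from $\mu$ to $\nu$. By (T1), this is an equivalence relation on $\cP$. It preserves mass, and it is compatible with addition and with scaling by positive elements of $\Z[1/p]$.

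\begin{lemma}\label{lem:exch}
If $\mu$ is a realizable distribution and $\mu\sim\nu$, then $\nu$ is realizable.
\end{lemma}
\begin{proof}
It suffices to treat one exchange \eqref{eq:exch}. Write $\kappa=\sum\kappa_x[x]$, and choose $k$ so that $q^{2k}\lambda$ and all $q^{2k}\kappa_x$ are integers. Define $\Theta:F^k\times F\to M$ by letting $\Theta(s,\cdot)$ be $u$ for $q^{2k+2}\lambda$ values of $s$, and $t\mapsto\psi(N(t))x$ for $q^{2k}\kappa_x$ values of $s$, for each term of $\kappa$. Since $\mu$ has mass $1$, this accounts for all $q^{2k}$ values of $s$. The distribution of $\Theta$ is $\mu$. By (T3), the distribution of $\widehat\Theta$ is $\nu$. Now apply Proposition~\ref{prop:lift}.
\end{proof}

Let $\cA$ be the $\Z[1/p]$-module generated by the symbols $[x]$, subject to the relations $\sum_t[u(t)]=\sum_z[\widehat u(z)]$ for all $u:F\to M$. Call $\mu\in\cP$ {\it full} if the orbits occurring in $\mu$ generate $M$ as an $R$-module.

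\begin{lemma}\label{lem:cancel}
If $\mu,\nu\in\cP$ are full and have the same image in $\cA$, then $\mu\sim\nu$.
\end{lemma}
\begin{proof}
Let $S$ be the set of $x\in M$ such that $\mu\sim\epsilon[x]+\rho$ for some $\epsilon>0$ and $\rho\in\cP$. Suppose that $\kappa\in\cP$ involves only elements of $S$. Splitting $\mu$ into $p^j$ equal parts and treating the parts separately, we see that
\begin{equation}\label{eq:dom}
\mu\sim\epsilon\kappa+\rho\quad\text{for every small positive $\epsilon\in\Z[1/p]$ and some $\rho\in\cP$.}
\end{equation}
Consequently, if all values of $u$ lie in $S$, then so do all values of $\widehat u$.

Taking $u$ constant shows that $0\in S$ and $gS\subseteq S$. Taking $u$ with values $x,y,0,\ldots,0$ shows that $g^{-1}(x+y)\in S$ for $x,y\in S$. So $S$ is closed under addition and under multiplication by $g^{-1}$ and by elements of $C$. Since $-1=\sum_{c\ne1}c$ in $R$, it follows that $S$ is an $R$-submodule. As $\mu$ is full, $S=M$. Thus \eqref{eq:dom} holds for every $\kappa\in\cP$, and the same is true with $\nu$ in place of $\mu$.

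By hypothesis,
\[
\mu-\nu=\sum_i\lambda_i\Big(\sum_t[u_i(t)]-\sum_z[\widehat u_i(z)]\Big)
\]
as formal sums, and by (T1) we may assume that all $\lambda_i$ are positive. Hence $\mu+\kappa\sim\nu+\kappa$ for $\kappa=\sum_i\lambda_i\sum_z[\widehat u_i(z)]$. Using this relation $p^j$ times and dividing by $p^j$, we get $\mu+p^{-j}\kappa\sim\nu+p^{-j}\kappa$ for every $j$. For large $j$, \eqref{eq:dom} and its analogue for $\nu$ now give $2\mu\sim\mu+\nu\sim2\nu$. Therefore $p\mu\sim\mu+(p-1)\nu\sim p\nu$, and so $\mu\sim\nu$.
\end{proof}

We next show that the image of a distribution in $\cA$ is governed by its second moments. Put $\phi(x)=[x]-[0]\in\cA$ and
\[
B(x,y)=\phi(x+y)-\phi(x)-\phi(y).
\]

\begin{lemma}\label{lem:quad}
The map $B$ is additive in each variable, and $B(\rho x,y)=B(x,\overline\rho y)$ for all $\rho\in R$. Moreover, for each $x\in M$ there is a $\Z[1/p]$-linear map $L_x:R\to\cA$ such that $\phi(\rho x)=L_x(\rho\overline\rho)$ for all $\rho\in R$.
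\end{lemma}
\begin{proof}
By (T2), $\phi(gy)=q^2\phi(y)$. Let $u:F\to M$ have sum zero, so that $\widehat u(0)=0$. The transform of $t\mapsto u(t)+y$ agrees with $\widehat u$ away from $0$ and takes the value $gy$ at $0$. Hence
\[
\sum_t\phi(u(t)+y)=\sum_t\phi(u(t))+q^2\phi(y),\qquad\text{that is,}\qquad\sum_tB(u(t),y)=0.
\]
We have $B(0,y)=0$ and $|F|\ge4$. Taking $u$ with values $x,-x,0,\ldots,0$, and then with values $x,x',-x-x',0,\ldots,0$, we see that $B$ is additive in its first variable. Being symmetric, $B$ is $\Z[1/p]$-bilinear. Since $B(cx,cy)=B(x,y)$ for $c\in C$, we obtain $B(\rho x,y)=B(x,\overline\rho y)$.

Choose $\theta\in R$ with $\theta+\overline\theta=1$. For $p=2$ we take $\theta=1/2$. For odd $p$ we take $\theta=-\sum_{c\in T}c$, where $T$ contains one element of each pair $\{c,c^{-1}\}$ with $c\ne1$. Then $B(x,\theta y)+B(y,\theta x)=B(x,y)$, so the map $\xi(x)=\phi(x)-B(x,\theta x)$ is additive. It is also $C$-invariant, and hence $q\,\xi(x)=\xi(\sum_{c\in C}cx)=0$. Thus $\phi(x)=B(x,\theta x)$ for all $x$, and we may take $L_x(\rho)=B(x,\theta\rho x)$.
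\end{proof}

\subsection{Construction of generalized Hadamard matrices}
Let $E_{ij}\in M$ be the matrix units, and let $J\in M$ be the all-one matrix. For $X\in M$, let $X^\circ$ be the matrix with entries $X_{ij}\overline{X_{ij}}$. Define
\[
\mu_X=q^{-2n}\sum_{D,D'}[DXD'],
\]
where $D$ and $D'$ run over the diagonal matrices with diagonal entries in $C$.

\begin{lemma}\label{lem:moment}
In $\cA$, we have $\mu_X=[0]+\sum_{i,j}L_{E_{ij}}(X^\circ_{ij})$. Furthermore, the $R$-module generated by the matrices $DXD'$ contains $X_{ij}E_{ij}$ for all $i,j$.
\end{lemma}
\begin{proof}
Write $c_{ij}=D_{ii}D'_{jj}$, so that $DXD'=\sum_{i,j}c_{ij}X_{ij}E_{ij}$. If $(i,j)\ne(k,l)$, then $\overline{c_{ij}}c_{kl}$ is uniformly distributed on $C$, and so its average in $R$ is zero. Hence the average of $\overline{c_{ij}}DXD'$ is $X_{ij}E_{ij}$, which proves the second claim.

By Lemma~\ref{lem:quad}, $\phi(DXD')$ is the sum of the terms $\phi(X_{ij}E_{ij})=L_{E_{ij}}(X_{ij}^\circ)$ and of cross terms $B(X_{ij}E_{ij},\overline{c_{ij}}c_{kl}X_{kl}E_{kl})$ with $(i,j)\neq(k,l)$. The cross terms average to zero, and the first claim follows.
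\end{proof}

The group $\Sigma=S_n\times S_n$ acts on $M$ by permuting rows and columns.
\begin{lemma}\label{lem:average}
Let $X\in M$ be an admissible matrix which has an entry $1$ and is a direct sum of at least three square matrices. Then there are nonnegative $\lambda_\sigma\in\Z[1/p]$, $\sigma\in\Sigma$, with
\[
\sum_\sigma\lambda_\sigma=1\qquad\text{and}\qquad\sum_\sigma\lambda_\sigma\,\sigma(X^\circ)=J.
\]
\end{lemma}
\begin{proof}
Since $XX^\ast=X^\ast X=nI_n$, all row and column sums of $J-X^\circ$ are zero. Its entries lie in the additive group generated by the entries of $X^\circ$, because one of the latter is $1$. So $J-X^\circ$ is an integer combination of matrices
\begin{equation}\label{eq:four}
\rho\,(E_{ij}-E_{il}-E_{kj}+E_{kl}),\qquad i\ne k,\ j\ne l,
\end{equation}
where $\rho$ is a nonzero entry of $X^\circ$.

Suppose that $\rho=X^\circ_{ij}$. Choose a row $k$ of a second direct summand of $X$ and a column $l$ of a third, so that $X^\circ_{il}=X^\circ_{kj}=X^\circ_{kl}=0$. Let $P$ and $P'$ be the matrices of the transpositions $(i\ k)$ and $(j\ l)$. Then $(I-P)X^\circ(I-P')$ is the matrix \eqref{eq:four}. After permuting rows and columns, every matrix \eqref{eq:four} is thus an integer combination of the $\sigma(X^\circ)$ with coefficient sum zero. It follows that $J=\sum_\sigma z_\sigma\,\sigma(X^\circ)$ for some integers $z_\sigma$ with sum $1$.

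The entries of $X^\circ$ sum to $n^2$, so we also have $\sum_\sigma\sigma(X^\circ)=|\Sigma|J$. Write $p^e=a|\Sigma|+b$ with $0\le b<|\Sigma|$. For large $e$, the numbers $\lambda_\sigma=(a+bz_\sigma)/p^e$ are nonnegative, and they satisfy both equations.
\end{proof}

\begin{theorem}\label{thm:GH}
Let $X$ be an admissible matrix of order $n$ over $R$ which has an entry $1$ and is a direct sum of at least three square matrices. Then a $\GH(nq^k,\F_q)$ exists for some $k\ge0$.
\end{theorem}
\begin{proof}
Take $\lambda_\sigma$ as in Lemma~\ref{lem:average}, and put $\mu=\sum_\sigma\lambda_\sigma\,\mu_{\sigma(X)}$. This distribution involves only admissible matrices, so it is realizable by (R1).

By Lemmas~\ref{lem:moment} and \ref{lem:average}, $\mu$ and $\mu_J$ have the same image $[0]+\sum_{i,j}L_{E_{ij}}(1)$ in $\cA$. By Lemma~\ref{lem:moment}, $\mu_J$ is full. By the same lemma, the module generated by the orbits occurring in $\mu$ contains
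\[
\sum_\sigma\lambda_\sigma\,\overline{\sigma(X)_{ij}}\;\sigma(X)_{ij}E_{ij}=E_{ij}
\]
for all $i,j$, so $\mu$ is full as well.

Lemma~\ref{lem:cancel} now gives $\mu\sim\mu_J$, and $\mu_J$ is realizable by Lemma~\ref{lem:exch}. Every matrix occurring in $\mu_J$ has all its entries in $C$. The theorem follows from (R2).
\end{proof}

Finally, write $q=p^f$ and suppose that (a), (b) or (c) holds. We apply Theorems~\ref{thm:seed} and \ref{thm:GH} for $f$ consecutive large values of $a$. This gives a $\GH(p^tm,\F_q)$ with $t$ in each residue class modulo $f$. Taking Kronecker products with the admissible matrix $(\psi(xy))_{x,y\in\F_q}$ then gives all sufficiently large $t$. If none of (a), (b), (c) holds, then $p^tm$ is odd and Proposition~\ref{prop:nec} excludes every $t$. This proves Theorem~\ref{thm:main}.

\end{document}
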